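\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Wb}{\overline W}

\title{\bf The Set of Landing for Global Wick Rotations\\ on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local Wick rotation turns the tangent spaces of a manifold. A global one moves the manifold itself inside a holomorphic complexification. Liu proved that local rotations reach every generic Lorentzian metric on a compact surface. We prove transitivity up to approximation for global rotations, in all dimensions and signatures. On a compact connected manifold with non-empty boundary, every metric in a dense set has a complexification in which its global Wick rotations land on a dense set of all metrics. Lorentzian metrics with a time function are approximated by rotations that stay allowable in the sense of Kontsevich and Segal. On a closed manifold the opposite holds: global rotations preserve the parity of the index and the distribution of all scalar curvature invariants. We also identify the strata of Liu's pointwise set of landing in every dimension and prove his conjecture on local rotations.
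\end{abstract}

{\footnotesize
\noindent{\bf Key words:} Wick rotation, set of landing, real slice, Lefschetz theorem, $h$-principle, allowable metric.

\noindent MSC 2020: 53C56, 53C50, 32Q55, 58D17, 81T20.}

\bigskip
{\small\noindent{\bf Contents.}
\begin{quote}
Introduction.\\
1. Local and global Wick rotations.\\
2. The pointwise set of landing and local rotations in all dimensions.\\
3. The global set of landing of a manifold with boundary.\\
4. Wick rotations through allowable metrics.\\
5. Global Wick rotations of closed manifolds.
\end{quote}}

\section*{Introduction.}

In flat space-time, quantum field theory passes from Minkowskian to Euclidean signature by moving a real slice of $\C^n$. On a curved manifold $M$ this can mean two things, both defined by Liu in [Li]. A \emph{local} Wick rotation turns each tangent space in its own complexification, and amounts to a path of complex metrics on $M$. A \emph{global} Wick rotation moves $M$ through a complex manifold with a fixed holomorphic metric, from one slice on which that metric is real to another. Only the second is an analytic continuation. For either notion one asks: \emph{on which metrics can the Wick rotations of a given metric land?}

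Liu studied this question pointwise and locally. He identified the set of landing subspaces with $O(n)$, stratified it by signature, and computed the strata for $n\le4$. He proved that local rotations lead from a Riemannian metric on a compact surface to any generic Lorentzian one, and conjectured the analogue in all dimensions. The later deformations of metrics in [Vi], [B-N] and the allowable complex metrics of Kontsevich and Segal [K-S] belong to the local notion. For real slices of a holomorphic metric, the general results are restrictions ([Wo], [P-V], [H-H1], [H-H2]). In particular, Helleland and Hervik showed that a slice related to a Riemannian one by a standard Wick rotation at a common point has purely electric curvature there. For a Lorentzian $4$-manifold this forces the Pontryagin density to vanish at that point, so it fails generically. We know of no general existence theorem for global rotations.

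Our main result, Theorem \ref{main}, is such a theorem. Let $M$ be compact and connected, with $\partial M\neq\emptyset$. After an arbitrarily small perturbation, any metric on $M$ has one complexification in which its global Wick rotations land on a \emph{dense set of all metrics on $M$, of all signatures}. Every homotopy class of local rotations is realized in this way. In particular, the restriction of Helleland and Hervik disappears when the two slices are not required to meet. Theorem \ref{allow} adds that, for Lorentzian metrics with a time function, the rotation can be kept allowable until it lands. Theorem \ref{closed} shows that the boundary is necessary. For instance, no closed Lorentzian manifold is globally Wick-rotated to a Riemannian one.

Sec.\ 1 fixes the definitions. Sec.\ 2 extends Liu's pointwise and local results to all dimensions by linear algebra. The main theorem is proved in Sec.\ 3. There we place the initial and final metrics on the two sheets of a double cover of an affine variety, and join the sheets by the Lefschetz theorem of Goresky and MacPherson and Gromov's $h$-principle. Sec.\ 4 treats allowable metrics and Sec.\ 5 closed manifolds.

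\section{Local and global Wick rotations.}

\subsection*{Definitions.}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge1$. A \emph{complex metric} is a smooth non-degenerate complex-valued symmetric bilinear form on $TM$. A \emph{metric} is a real-valued one. Its \emph{index} is its number of negative directions, and Lorentzian means index one.

For $M$ compact, $\cC$ denotes the space of complex metrics with the $C^\infty$ topology, and $\cM\subset\cC$ the space of metrics of all signatures. The space $\cC$ is open in a separable Fr\'echet space. Homotopies of paths in $\cC$ may be constructed among continuous complex metrics, since these can be smoothed.

A \emph{holomorphic Riemannian manifold} $(X,g)$ is a connected complex manifold with a holomorphic non-degenerate symmetric $2$-tensor. We always take $\dim_\C X=n$.

\begin{definition}[{after [Li], Definition 1.3}]
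(1) A \emph{local Wick rotation} of a metric $\rho$ is a smooth family of bundle maps $F_t:TM\to T_\C M$, $t\in[0,1]$, such that $F_0$ is the inclusion, each $F_t^*\rho_\C$ is a complex metric, and $F_1^*\rho_\C$ is real.

(2) A \emph{real slice} is an embedding $\iota:M\to X$ such that $\iota^*g$ is a metric. A \emph{global Wick rotation} of $\iota$ is a smooth family of embeddings $f_t:M\to X$, $t\in[0,1]$, such that $f_0=\iota$, each $f_t^*g$ is a complex metric, and $f_1^*g$ is real. We say that it \emph{lands on} $f_1^*g$. The \emph{global set of landing} $W(\iota)$ consists of all metrics so obtained.
\end{definition}

The map $F\mapsto F^*\rho_\C$ is fibrewise a principal $O(n,\C)$-bundle. So local rotations give exactly the smooth paths of complex metrics from $\rho$ to a real metric.

\begin{remark}
The definition in [Li] also admits immersions, and does not state that $g$ is holomorphic. Our existence theorems produce embeddings and a holomorphic $g$, so they hold under every reading. Sec.\ 5 needs $g$ holomorphic and is valid for immersions.
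\end{remark}

\subsection*{How the induced geometry varies.}

We record some standard consequences of holomorphy (cf.\ [Wo], [P-V]).

\begin{lemma}\label{vary}
Let $f_t:M\to X$ be a smooth family of maps such that each $\rho_t=f_t^*g$ is a complex metric.
\begin{enumerate}
\item[(1)] The map $df_t$ extends to an isomorphism $T_\C M\to f_t^*TX$. It identifies the Levi-Civita connection and the curvature tensors $\nabla^kR$ of $\rho_t$ with those of $g$.
\item[(2)] Define a complex vector field $v_t$ by $df_t(v_t)=\partial_tf_t$. Then $\partial_tf_t^*T=L_{v_t}f_t^*T$ for every holomorphic covariant tensor $T$ on $X$. Here $L_v$ is extended $\C$-linearly in $v$.
\item[(3)] If $\rho_t$ is real, then it is real-analytic in its normal coordinates, and the preimage under $f_t$ of a proper analytic subset of $X$ is nowhere dense.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism comes from non-degeneracy. Pull back holomorphic coordinates $z^a$ by $f_t$. The complex vector fields dual to the $dz^a$ commute, and act on holomorphic functions of the $z^a$ as $\partial/\partial z^a$. So connection and curvature are given by the same formulas on $M$ and on $X$, which proves (1).

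The derivations $\partial_t$ and $L_{v_t}$ commute with $d$, obey the chain rule for holomorphic functions, and agree on the $z^a$. This proves (2).

If $\rho_t$ is real then so is its connection, and (1) gives $f_t\circ\exp=\exp\circ\, df_t$. In holomorphic normal coordinates the slice is therefore an open part of a real form of $\C^n$. This proves (3).
\end{proof}

\section{The pointwise set of landing and local rotations in all dimensions.}

\subsection*{The strata of $\Wb$.}

Let $\Wb$ be the set of real $n$-dimensional subspaces of $\C^n$ on which the standard bilinear form is real. By [Li], Sec.\ 2, $\Wb\cong O(n)$, and the subspace corresponding to $A$ has the type of $A+A^t$. The stratum $\Wb_{r,s}$ consists of those $A$ for which $A+A^t$ has $r$ positive and $s$ negative eigenvalues. The following fibration, of the kind introduced by Mostow [Mo], describes all the strata.

\begin{proposition}\label{strata}
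The stratum $\Wb_{r,s}$ is non-empty exactly when $n=r+s+2k$ for an integer $k\ge0$. It is then a submanifold of codimension $k^2$, diffeomorphic to the vector bundle
\[
O(n)\times_K\big(\mathfrak o(r)\oplus\mathfrak o(s)\big),\qquad K=O(r)\times O(s)\times U(k).
\]
Transversally to it, $\Wb$ is stratified as the Hermitian $k\times k$ matrices are by inertia. Inertia $(a,b)$ corresponds to type $(r+2a,s+2b)$.
\end{proposition}

\begin{proof}
The matrices $A_\pm=(A\pm A^t)/2$ commute and satisfy $A_+^2-A_-^2=1$. So $A$ preserves the positive, negative and null spaces of $A_+$, and is an orthogonal complex structure on the last.

Let $J$ be the standard complex structure on $\R^{2k}$. For $\xi\in\mathfrak o(r)$, $\eta\in\mathfrak o(s)$ and $H$ symmetric and commuting with $J$, put
\[
A=\mathrm{Diag}\Big((1+\xi)(1-\xi^2)^{-1/2},\ -(1+\eta)(1-\eta^2)^{-1/2},\ (H+J)(1+H^2)^{-1/2}\Big).
\]
This matrix is orthogonal. Its type is $(r+2a,s+2b)$ when $H$ has Hermitian inertia $(a,b)$. Conjugating by $O(n)$ gives a map
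\[
O(n)\times_K\big(\mathfrak o(r)\oplus\mathfrak o(s)\oplus\mathrm{Herm}(k)\big)\longrightarrow O(n).
\]
It sends $\{H=0\}$ bijectively onto $\Wb_{r,s}$, and has a smooth local inverse near each point of that stratum. Indeed, the three blocks are recovered as spectral subspaces of $A_+$. On the first two, $\xi$ and $\eta$ equal $A_-A_+^{-1}$. On the third, $J=A_-(-A_-^2)^{-1/2}$ and $H=A_+(-A_-^2)^{-1/2}$.
\end{proof}

The closure relations and the count of components in Proposition 2.3 of [Li] can be read off from this description.

\subsection*{Local rotations to an arbitrary tensor.}

We next prove the statement conjectured in [Li], Remark 4.2, with no genericity assumption. As in Liu's theorem for surfaces, $F_1$ is allowed to be singular where the final metric is. Adding an imaginary part to avoid degeneracy is the usual $i\epsilon$ device (cf.\ [Vi]).

\begin{proposition}[local transitivity]\label{local}
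Let $\rho$ be a Riemannian metric on $M$ and $\sigma$ any smooth real symmetric $2$-tensor. There is a continuous family $F_t:TM\to T_\C M$, smooth off $\{t=1,\ \det\sigma=0\}$, such that $F_0$ is the inclusion, $F_t^*\rho_\C$ is non-degenerate for $t<1$, and $F_1^*\rho_\C=\sigma$. The map $F_1$ is locally H\"older of exponent $1/2$. Near a simple zero of $\det\sigma$, no solution $F$ of $F^*\rho_\C=\sigma$ has a larger exponent.
\end{proposition}

\begin{proof}
Put $S=\rho^{-1}\sigma$ and $S_t=(1-t)+tS+it(1-t)$. These operators are normal and symmetric. Their spectra lie in the closed upper half-plane and miss $0$ for $t<1$. Take $F_t=\sqrt{S_t}$, with the cut along the negative imaginary axis and $\sqrt1=1$. Then $F_t^tF_t=S_t$, and functional calculus gives the stated continuity and smoothness.

For real $\lambda,\lambda'$ we have $|\sqrt\lambda-\sqrt{\lambda'}|^2\le|\lambda-\lambda'|$. Let $S,S'$ be real symmetric matrices with orthonormal eigenbases $(u_i)$, $(u'_j)$. In the Hilbert--Schmidt norm,
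\[
\|\sqrt S-\sqrt{S'}\|^2\le\sum_{i,j}|\lambda_i-\lambda_j'|\,\langle u_i,u_j'\rangle^2\le\sqrt n\,\|S-S'\|.
\]
This gives the H\"older estimate. Sharpness follows from $(\det F)^2=\det S$.
\end{proof}

In particular, any two metrics are joined by a path of complex metrics.

\section{The global set of landing of a manifold with boundary.}

In this section and the next, $M$ is compact and $\partial M\ne\emptyset$.

\begin{theorem}[global transitivity]\label{main}
Every non-empty open subset of $\cM$ contains a metric $\iota^*g$, induced by a real slice $\iota:M\to(X,g)$ of a holomorphic Riemannian manifold, such that $W(\iota)$ is dense in $\cM$.

More precisely, $\iota$ can be chosen with the following property. Let $\gamma$ be any path in $\cC$ from $\iota^*g$ to a metric $\sigma$, and $\cV$ any convex open neighborhood of $\sigma$ in $\cC$. Then there is a global Wick rotation $f_t$ of $\iota$ that lands in $\cV$, and for which the path $f_t^*g$ is homotopic to $\gamma$ through paths from $\iota^*g$ to $\cV$.
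\end{theorem}

The density follows from the second assertion and Proposition \ref{local}. The proof has three parts. We first reduce the construction of a rotation to a homotopy problem. We then solve that problem for one target, while changing a given complexification very little on a given compact set. Finally we repeat this for countably many targets.

The boundary is used only through a \emph{spine} of $M$. This is a finite polyhedron $\Sigma\subset M$ of dimension at most $n-1$, onto which $M$ deformation retracts, and into any neighborhood of which $M$ can be isotoped inside itself (cf.\ [E-M], 4.3.1).

\subsection*{From homotopies to isotopies.}

We use Gromov's theorem ([Gr]; [E-M], 7.2.2). It states that on a manifold with no closed component, an open and diffeomorphism-invariant differential relation satisfies the parametric $h$-principle. In particular, a path of formal solutions joining two genuine solutions can be deformed, with fixed ends, to a path of genuine solutions.

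Let $\cA$ be an open $GL(n,\R)$-invariant set of non-degenerate complex quadratic forms on $\R^n$. An \emph{$\cA$-metric} is a complex metric whose values lie in $\cA$.

\begin{lemma}\label{hp}
Let $f^0,f^1:M\to X$ be embeddings. Let $\Phi_t:TM\to TX$ be a continuous path of bundle maps, over arbitrary maps $M\to X$, from $df^0$ to $df^1$. Suppose that each $\Phi_t^*g$ is non-degenerate, and that this path is homotopic with fixed ends to a path $\gamma$ of $\cA$-metrics.

Then there is a smooth family of embeddings $f_t$ from $f^0$ to $f^1$ such that each $f_t^*g$ is an $\cA$-metric, and the path $f_t^*g$ is homotopic to $\gamma$ with fixed ends.
\end{lemma}

\begin{proof}
The map $\Phi\mapsto\Phi^*g$ is fibrewise a principal $O(n,\C)$-bundle. By lifting the given homotopy we may assume $\Phi_t^*g=\gamma_t$. The condition ``$f^*g$ is an $\cA$-metric'' is open and diffeomorphism-invariant, and $\Phi_t$ is a path of formal solutions of it. Gromov's theorem gives a path of immersions $f_t$, which we may take smooth, with all the required properties except injectivity.

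The triples $(x,x',t)$ with $x\ne x'$ in $\Sigma$ form a set of dimension at most $2n-1$, while $X$ has real dimension $2n$. So after a small perturbation with fixed ends, every $f_t$ is injective on $\Sigma$. Since the $f_t$ are immersions and $\Sigma\times[0,1]$ is compact, they are all injective on one neighborhood $O$ of $\Sigma$.

Choose an isotopy of embeddings $c_s:M\to M$ with $c_0=\mathrm{id}$ and $c_1(M)\subset O$. Traverse $f^0\circ c_s$, then $f_t\circ c_1$, then $f^1\circ c_{1-s}$, and reparametrize to make the result smooth. All these maps are embeddings and induce $\cA$-metrics. The square $(s,t)\mapsto(f_t\circ c_s)^*g$ shows that the homotopy class of the path of metrics is unchanged.
\end{proof}

\subsection*{Adding one landing.}

We need the following form of the Lefschetz theorem. It was conjectured by Deligne and proved by Goresky and MacPherson ([G-M], Part II, Sec.\ 1.2; see also [F-L], Sec.\ 9).

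\begin{quote}
{\bf (L)} \emph{Let $U$ be a smooth connected complex algebraic variety of dimension $N$, and $\kappa:U\to\C P^r$ a morphism with finite fibres, not necessarily proper. If $\Lambda\subset\C P^r$ is a generic linear subspace of codimension $c$, then the pair $(U,\kappa^{-1}\Lambda)$ is $(N-c)$-connected.}
\end{quote}

Here ``generic'' can be taken to mean outside a proper algebraic subset of the Grassmannian, since off such a subset the family $\kappa^{-1}\Lambda$ is topologically locally trivial [Ve].

A \emph{model} $(Y,g)$ of $M$ consists of the following data:
\begin{itemize}
\item a smooth connected closed subvariety $Y\subset\C^a$ of dimension $n$, defined over $\R$;
\item an embedding of $M$ as a domain in the real locus $Y(\R)$;
\item a tensor $g=\sum G_{ij}(y)\,dy_i\,dy_j$ on $Y$, with real polynomial coefficients, that is non-degenerate along $M$.
\end{itemize}
The tensor $g$ may degenerate elsewhere on $Y$.

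Models induce a dense set of metrics on $M$. Indeed, by the Nash--Tognoli theorem ([B-C-R], Ch.\ 14), the double of $M$ is diffeomorphic to a non-singular real algebraic set. Take its complex Zariski closure, remove the singular locus by inverting a sum of squares of real equations for that locus, and keep the component that contains $M$. This gives $Y$. Then approximate a given metric by a polynomial tensor, using Weierstrass' theorem.

\begin{proposition}\label{step}
Let $(Y,g)$ be a model, and $\Omega\subset Y$ a relatively compact open set containing $M$. Let $\cN,\cV\subset\cC$ be convex open sets such that $g|_M\in\cN$ and $\cV$ contains a real metric. Let $\gamma$ be a path in $\cC$ from $\cN$ to $\cV$.

Then there are a model $(Y',g')$ and a holomorphic open embedding $j$ of a neighborhood of $\overline\Omega$ into $Y'$, with the following properties.
\begin{enumerate}
\item[(1)] The map $j$ takes real points to real points, and $j|_M$ is the embedding of $M$ in $Y'$. On $\Omega$, the tensor $j^*g'$ is uniformly as close to $g$ as we please.
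\item[(2)] There is a smooth family of embeddings $f_t:M\to Y'$ with $f_0=j|_M$ and $f_1(M)\subset Y'(\R)$. The tensors $f_t^*g'$ form a path in $\cC$ from $\cN$ to $\cV$, homotopic to $\gamma$ through such paths.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a double cover that carries both metrics.}
Let $\mathsf S$ be the space of complex symmetric $a\times a$ matrices, so that $G$ is a real polynomial map $\C^a\to\mathsf S$. Choose a real polynomial map $T:\C^a\to\mathsf S$ whose restriction to $TM$ lies in $\cV$. Put $m=1+2\dim\mathsf S$ and
\[
P=\Big(1,\ \frac{G+T}2,\ \frac{G-T}2\Big):\ \C^a\longrightarrow\C\times\mathsf S\times\mathsf S=\C^m .
\]
For an affine map $L:\C^a\to\C^m$, write $(h,A,B)=P+L$ and set
\[
Y'=\{(y,w)\in Y\times\C^*\ :\ w^2=h(y)\},\qquad
g'=\sum\big(A_{ij}(y)+wB_{ij}(y)\big)\,dy_i\,dy_j .
\]
Then $Y'$ is an unramified double cover of $Y\setminus\{h=0\}$, so it is smooth. It is closed in $\C^{a+2}$ once we add the coordinate $1/w$. Let $X_L\subset Y'$ be the open set on which $g'$ is non-degenerate.

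Suppose that $L$ is real and small. Then $|h-1|<1$ near $\overline\Omega$, and we can define
\[
j(y)=\big(y,\sqrt{h(y)}\big),\qquad f^\pm(x)=\big(x,\pm\sqrt{h(x)}\big)\quad(x\in M).
\]
Both $f^\pm$ embed $M$ in $Y'(\R)$. As $L\to0$, the tensor $j^*g'$ tends to $g$ uniformly near $\overline\Omega$, and
\[
(f^+)^*g'\to G|_{TM},\qquad (f^-)^*g'\to T|_{TM}
\]
in $C^\infty$. So for all small real $L$, property (1) holds, $(f^+)^*g'\in\cN$, and $(f^-)^*g'\in\cV$.

\medskip\noindent
\emph{Step 2: the choice of $L$.}
Consider
\[
U=\{(y,w,\alpha,\beta)\in Y\times\C^*\times\mathsf S\times\mathsf S\ :\ (\alpha+w\beta)|_{T_yY}\text{ is non-degenerate}\}.
\]
It is a non-empty Zariski-open subset of a smooth irreducible variety. Hence it is smooth and connected, of dimension $n+m$. The morphism
\[
\kappa:U\longrightarrow\C^a\times\C^m\subset\C P^{a+m},\qquad
\kappa(y,w,\alpha,\beta)=\big(y,\ (w^2,\alpha,\beta)-P(y)\big),
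\]
has fibres of at most two points. Let $\Lambda_L$ be the projective closure of the graph of $L$. The map $(y,w)\mapsto(y,w,A(y),B(y))$ identifies $X_L$ with $\kappa^{-1}\Lambda_L$.

The subspaces $\Lambda_L$ fill an open cell of the Grassmannian of subspaces of codimension $m$. A non-zero polynomial on this cell cannot vanish on an open set of real $L$. By (L), there are therefore arbitrarily small real $L$ for which
\begin{equation}\label{conn}
(U,X_L)\ \text{ is $n$-connected.}
\end{equation}
Fix such an $L$.

\medskip\noindent
\emph{Step 3: joining the two sheets in $U$.}
After adding segments in $\cN$ and $\cV$, we may assume that $\gamma$ runs from $(f^+)^*g'$ to $(f^-)^*g'$. Regard $\gamma_t(x)$ as a form on $T_xY=T_xM\otimes\C$. Extend it to a matrix $\Gamma_t(x)\in\mathsf S$, continuously in $(x,t)$, with
\[
\Gamma_0=A+\sqrt h\,B,\qquad\Gamma_1=A-\sqrt h\,B.
\]
This is possible because the extensions of a given form make up an affine space. Put $w_t=e^{i\pi t}\sqrt{h(x)}$ and
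\[
u_t(x)=\big(x,\ w_t,\ \Gamma_t(x)-w_tB(x),\ B(x)\big)\in U .
\]
Then $u_0=f^+$ and $u_1=f^-$.

Let $E\to U$ be the pull-back of $TY$, with the non-degenerate form $q=(\alpha+w\beta)|_{TY}$. Over $X_L$, the pair $(E,q)$ is $(TX_L,g')$. Along $u_t$, it is $(T_\C M,\gamma_t)$.

\medskip\noindent
\emph{Step 4: joining them in $X_L$.}
The cylinder $M\times[0,1]$ deformation retracts onto $(M\times\{0,1\})\cup(\Sigma\times[0,1])$. This space is obtained from $M\times\{0,1\}$ by attaching cells of dimension at most $n$. By \eqref{conn}, there is a homotopy $u^s_t$, stationary for $t=0,1$, with $u^0_t=u_t$ and $u^1_t(M)\subset X_L$.

Cover it by bundle isomorphisms $\Phi^s_t:T_\C M\to(u^s_t)^*E$ that equal the identity for $s=0$ and for $t=0,1$. Then $\Phi^1_t$ is a path of bundle maps $TM\to TX_L$ from $df^+$ to $df^-$. The forms $(\Phi^s_t)^*q$ give a homotopy with fixed ends from $\gamma_t$ to $(\Phi^1_t)^*g'$. Apply Lemma \ref{hp} in $X_L$, with $\cA$ the set of all non-degenerate forms. This gives (2).

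Finally, $Y'$ is a double cover of a connected variety and its two sheets have been joined. So $Y'$ is connected, and $(Y',g')$ is a model.
\end{proof}

\subsection*{All landings in one complexification.}

The last part follows the pattern of Birkhoff's construction of a universal entire function [Bk].

\begin{proof}[Proof of Theorem \ref{main}]
Choose a model $(Y_0,g_0)$ with $g_0|_M$ in the given open subset of $\cM$. Choose a convex open neighborhood $\cN$ of $g_0|_M$ in $\cC$ whose real points lie in that subset.

The space $\cC$ has a countable base of convex open sets. There are only countably many homotopy classes of paths from $\cN$ to any one of them, because $\cC$ is second countable and locally contractible. Enumerate as $(\cV_k,\gamma^k)$, $k\ge1$, the pairs that consist of a base set containing a real metric and a representative of such a class.

Let $\Omega_0\Subset Y_0$ be a connected open neighborhood of $M$. At stage $k$, apply Proposition \ref{step} to $(Y_{k-1},g_{k-1})$, $\Omega_{k-1}$, $\cN$, $\cV_k$ and $\gamma^k$. This gives a model $(Y_k,g_k)$ and an isotopy $f^k_t$. Choose a connected open set $\Omega_k\Subset Y_k$ that contains $j(\overline\Omega_{k-1})$ and the trace of $f^k_t$. We regard $\Omega_{k-1}$ as a subset of $\Omega_k$ by means of $j$.

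For a holomorphic symmetric tensor $\tilde g$ on $\Omega_k$, consider the condition
\begin{quote}
$(*_k)$\quad $(f^k_t)^*\tilde g$ is a path in $\cC$ from $\cN$ to $\cV_k$, homotopic to $\gamma^k$ through such paths.
\end{quote}
It holds for $g_k$. By the Cauchy estimates there is $\eta_k\in(0,1)$ such that it holds whenever $|\tilde g-g_k|<\eta_k$ on $\Omega_k$. The norm here comes from a fixed Hermitian metric on $Y_k$. Using Proposition \ref{step}(1), we require at each stage $l$ the finitely many inequalities
\[
|g_l-g_{l-1}|<2^{-l}\eta_k\quad\text{on }\Omega_k,\qquad 1\le k<l .
\]

The increasing union of the $\Omega_k$ is a complex manifold. On it the $g_l$ converge locally uniformly to a holomorphic tensor $g$ that satisfies every $(*_k)$. For $l\ge k$, both $M$ and $f^k_1(M)$ lie in $Y_l(\R)$. So each such $g_l$ is real on them, and hence so is $g$.

Let $X$ be the component containing $M$ of the set where $g$ is non-degenerate, and let $\iota:M\to X$ be the inclusion. Then $\iota^*g$ is a real metric in $\cN$, and each $f^k_t$ is a global Wick rotation of $\iota$.

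Given $\gamma$, $\sigma$ and $\cV$, choose $k$ such that $\sigma\in\cV_k\subset\cV$ and $\gamma^k$ lies in the class of $\gamma$. Then $f^k_t$ is the required rotation. The initial point can be held fixed during the homotopy because $\cN$ is convex.
\end{proof}

\begin{remark}
For $n\ge2$, neither approximation in the theorem can be dropped. A flat slice forces $g$ to be flat, so it lands only on flat metrics. A non-flat metric that is flat on some open set is never a landing, by Lemma \ref{vary}(3).
\end{remark}

\begin{remark}
For finitely many targets the induction stops, and $(X,g)$ is algebraic. Thus \emph{any two metrics on $M$ can be $C^\infty$-approximated by two real slices of an algebraic Riemannian manifold that are joined by a global Wick rotation.}
\end{remark}

\begin{remark}
The first assertion of the theorem also holds on the interior $M^\circ$, for the compact-open $C^\infty$ topology. This covers $\R^n$, and $\R\times N$ with $N$ closed. Given a metric on $M^\circ$ and a compact set $K\subset M^\circ$, remove a thin collar from $M$ to get $M'$. Choose a diffeomorphism $c:M^\circ\to\mathrm{int}\,M'$ that is the identity near $K$. Apply the theorem to $M'$ and compose all maps with $c$. The landings remain dense, since on any compact set every metric on $M^\circ$ agrees with the pull-back by $c$ of a metric on $M'$.
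\end{remark}

\section{Wick rotations through allowable metrics.}

For a complex metric $\gamma$, let $Q(\gamma)$ be the quadratic form on $\bigoplus_p\Lambda^pT^*M$ induced by $\gamma^{-1}$ and multiplied by $(\det\gamma)^{1/2}$. Kontsevich and Segal call $\gamma$ \emph{allowable} if $\mathrm{Re}\,Q(\gamma)$ is positive-definite, for the appropriate choice of the square root. Equivalently, $\gamma=\sum\lambda_je_j^2$ in some real coframe at each point, with $\sum|\arg\lambda_j|<\pi$. The allowable forms make up an open, $GL(n,\R)$-invariant and contractible set ([K-S], Theorem 2.2 and Proposition 2.4). Lorentzian metrics lie on its boundary.

\begin{theorem}\label{allow}
Let $\iota:M\to(X,g)$ be as in Theorem \ref{main}, with $\iota^*g$ Riemannian. Let $\sigma$ be a Lorentzian metric for which some function $\tau$ has everywhere timelike differential. Then there are global Wick rotations $f_t$ of $\iota$ that land arbitrarily close to $\sigma$, with $f_t^*g$ allowable for all $t<1$.
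\end{theorem}

The hypothesis on $\sigma$ holds on every compact region of a globally hyperbolic space-time.

\begin{proof}
We choose a landing in the right homotopy class, push it slightly into the allowable region, and apply Lemma \ref{hp} again.

\medskip\noindent
\emph{Step 1: the landing.}
Let $\cV$ be a convex open neighborhood of $\sigma$ in $\cC$. Choose $\delta>0$ with $\alpha=\sigma+i\delta\,d\tau^2\in\cV$. The complex metric $\alpha$ is allowable, since in a suitable coframe it has one coefficient in the open upper half-plane and all others equal to $1$. By contractibility, there is a path of allowable metrics from $\iota^*g$ to $\alpha$. Let $\gamma$ be this path followed by the segment from $\alpha$ to $\sigma$.

Theorem \ref{main} gives a rotation $f_t$ in the class of $\gamma$, landing on some $\sigma'\in\cV$. We take $\sigma'$ so close to $\sigma$ that $\sigma'+i\delta\,d\tau^2\in\cV$, and that $d\tau$ is timelike for all metrics on the segment from $\sigma$ to $\sigma'$.

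\medskip\noindent
\emph{Step 2: pushing off.}
Near $\sigma'$, take the branch with $(\det\sigma')^{1/2}\in i\R_{>0}$. Then $Q$ is holomorphic, and is purely imaginary at real metrics. So for a real symmetric tensor $S$,
\begin{equation}\label{lin}
\mathrm{Re}\,Q\big(\sigma'+isS+O(s^2)\big)=s\,H(S)+O(s^2),
\end{equation}
where $H$ is linear in $S$.

Write $\sigma'=-e_0^2+\sum_{j>0}e_j^2$ with $d\tau=c\,e_0$. Then $Q(\sigma'+is\,d\tau^2)$ is diagonal, with entries
\[
(-1+isc^2)^{\pm1/2}=\pm i+\tfrac12sc^2+O(s^2).
\]
Hence $H(d\tau^2)$ is positive-definite. Now take $v=e^{\lambda\tau}\,\mathrm{grad}_{\sigma'}\tau$ and
\[
S=L_v\sigma'=2e^{\lambda\tau}\big(\lambda\,d\tau^2+\mathrm{Hess}\,\tau\big).
\]
Since $M$ is compact, $H(S)$ is positive-definite for $\lambda$ large.

Choose a smooth family of embeddings $\phi_s:M\to X$ with $\phi_0=f_1$ and $\partial_s\phi_s|_{s=0}=i\,df_1(v)$. By Lemma \ref{vary}(2), $\phi_s^*g=\sigma'+isS+O(s^2)$. By \eqref{lin}, if $\epsilon\in(0,\delta)$ is small then $\phi_s^*g$ is allowable and lies in $\cV$ for $0<s\le\epsilon$.

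\medskip\noindent
\emph{Step 3: making the whole path allowable.}
Consider the broken line in $\cV$ with vertices
\[
\alpha,\qquad\sigma'+i\delta\,d\tau^2,\qquad\sigma'+i\epsilon\,d\tau^2,\qquad\phi_\epsilon^*g .
\]
The first two legs are allowable for the same reason as $\alpha$. For small $\epsilon$ the third is allowable by \eqref{lin}, applied to convex combinations of $d\tau^2$ and $S$.

Since $\cV$ is convex, the path $f_t^*g$ followed by $\phi_s^*g$, $0\le s\le\epsilon$, is thus homotopic with fixed ends to a path of allowable metrics. Lemma \ref{hp}, with $\cA$ the allowable forms, gives an isotopy from $\iota$ to $\phi_\epsilon$ that induces only allowable metrics. Follow it by $\phi_s$, with $s$ decreasing from $\epsilon$ to $0$.
\end{proof}

\section{Global Wick rotations of closed manifolds.}

If $M$ is closed, Step 4 of Proposition \ref{step} would need $(U,X_L)$ to be $(n+1)$-connected. We show that there is a real obstruction. It comes from Cauchy's theorem, in the form that makes a gravitational action independent of the contour (cf.\ [Wi]).

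By a \emph{scalar invariant} we mean a real linear combination of complete metric contractions of products of the tensors $\nabla^kR$.

\begin{theorem}[rigidity]\label{closed}
Let $M$ be closed, and let $f_t$ be a global Wick rotation from $\rho_0$ to $\rho_1$. Let $q_0,q_1$ be the indices of these metrics and $\mu_0,\mu_1$ their volume measures.
\begin{enumerate}
\item[(a)] $q_0\equiv q_1\pmod2$. In particular, a Riemannian metric never lands on a Lorentzian one.
\item[(b)] The total volumes are equal. For any finite list $I=(I_1,\dots,I_m)$ of scalar invariants, $I(\rho_0)_*\mu_0=I(\rho_1)_*\mu_1$ as measures on $\R^m$.
\item[(c)] Suppose that $\rho_0$ is Riemannian, with universal cover $\widetilde M_0$. If $q_1=0$, the universal cover of $(M,\rho_1)$ is isometric to $\widetilde M_0$. If $q_1>0$, every point of $\widetilde M_0$ is fixed by an isometric involution whose differential there has a $q_1$-dimensional $(-1)$-eigenspace.
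\end{enumerate}
Consequently, a Riemannian metric whose universal cover has discrete isometry group lands only on Riemannian metrics with the same universal cover and the same volume.
\end{theorem}

\begin{proof}
\emph{Parts (a) and (b).}
Put $\rho_t=f_t^*g$ and $\vol_t=(\det\rho_t/\det\rho_0)^{1/2}\mu_0$, with the continuous square root that equals $1$ at $t=0$. Let $\varphi$ be a holomorphic function on $X$. By Lemma \ref{vary}(2),
\[
\partial_t\big((\varphi\circ f_t)\,\vol_t\big)=L_{v_t}\big((\varphi\circ f_t)\,\vol_t\big).
\]
The right side integrates to zero on a closed manifold. Also $\vol_1=\varepsilon\mu_1$ for a constant $\varepsilon$ with $\varepsilon^2=(-1)^{q_1-q_0}$. Hence
\[
\int_M\varphi\circ f_0\,d\mu_0=\varepsilon\int_M\varphi\circ f_1\,d\mu_1 .
\]
Taking $\varphi=1$ gives $\varepsilon>0$, so $\varepsilon=1$. This proves (a) and the equality of volumes.

Next take $\varphi$ to be a polynomial in the holomorphic functions $I_1(g),\dots,I_m(g)$. By Lemma \ref{vary}(1), the two measures in (b) have the same moments. They have compact support, so they are equal.

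\medskip\noindent
\emph{Part (c): matching the curvature at a point.}
For $z\in X$, the components of $(R,\dots,\nabla^kR)$ in the orthonormal frames at $z$ form an $O(n,\C)$-orbit $O_k(z)$. Its dimension is maximal off a proper analytic subset of $X$. By Lemma \ref{vary}(3) and Baire's theorem, there is a dense set of $x_0\in M$ such that $\dim O_k(z_0)$ is maximal for all $k$, where $z_0=f_0(x_0)$. Fix such an $x_0$.

The measures in (b) have the same support. By compactness, there is $x_1\in M$ at which all scalar invariants of $\rho_1$ equal those of $\rho_0$ at $x_0$. Put $z_1=f_1(x_1)$. By Weyl's theorem [We], all invariant polynomials take the same values on $O_k(z_0)$ and $O_k(z_1)$.

The orbit $O_k(z_0)$ is closed, because it is the complexification of an orbit of the compact group $O(n)$ [Bi]. It therefore lies in the closure of $O_k(z_1)$. Since its dimension is maximal, the two orbits coincide.

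So the complex isometries $T_{z_1}X\to T_{z_0}X$ that match the curvature tensors up to order $k$ form a non-empty algebraic set. These sets decrease with $k$, hence stabilize. We obtain an isometry $\psi$ that matches all the $\nabla^kR$.

\medskip\noindent
\emph{Part (c): comparing the two real forms.}
The polar decomposition used here is the one behind the compatible real forms of [H-H1], [H-H2]. Identify $T_{z_0}X$ with $\C^n$ by an orthonormal basis of $T_{x_0}M$. Write the conjugation of $\C^n$ that fixes $\psi(T_{x_1}M)$ as $z\mapsto a\bar z$.

The tensors $g$ and $\nabla^kR$ are real on both real forms, so the matrix $a$ preserves them. From $a\bar a=1$ and $a^ta=1$ we see that $a$ is Hermitian. The Hermitian form $g(z,a\bar z')$ restricts to $\rho_1$ on $\psi(T_{x_1}M)$, so $a$ has exactly $q_1$ negative eigenvalues.

A tensor fixed by the positive operator $a^2$ is fixed by all its real powers. Hence $\theta=a\,(a^2)^{-1/2}$ preserves $g$ and all the $\nabla^kR$. It is an involution that is both unitary and orthogonal, so it is real. Its $(-1)$-eigenspace has dimension $q_1$.

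If $q_1=0$, then $b=a^{1/2}$ also preserves these tensors, and $\bar b=b^{-1}$. So $b$ maps $\R^n$ onto $\psi(T_{x_1}M)$. Thus $b^{-1}\psi$ is a real isometry $T_{x_1}M\to T_{x_0}M$ that matches all the $\nabla^kR$.

Between complete simply connected analytic Riemannian manifolds, a linear isometry of tangent spaces that matches all the $\nabla^kR$ extends to a global isometry ([K-N], Ch.\ VI, Secs.\ 6--7). This applies by Lemma \ref{vary}(3). It settles the case $q_1=0$. For $q_1>0$ it gives the involutions at a dense set of points, and limits of these give them at every point.

Finally, a discrete isometry group is countable, and the fixed sets of its non-trivial elements are nowhere dense. They cannot cover $\widetilde M_0$, so in that case $q_1=0$.
\end{proof}

The volume is constant on the set of landing of a closed slice. With Theorem \ref{main} this gives the following.

\begin{corollary}
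A compact connected manifold has a real slice with dense global set of landing if and only if its boundary is non-empty.
\end{corollary}

\begin{remark}
Allowing singularities in the final metric, as in Proposition 4.1 of [Li], does not remove the obstruction. Let $M$ be closed and let $f_t$ be smooth on $M\times[0,1]$, with $\rho_0$ Riemannian and $\rho_t$ non-degenerate for $t<1$. If $\rho_1$ were real with $\det\rho_1\le0$ everywhere, then $\mathrm{Re}\,\vol_t$ would tend to $0$ uniformly as $t\to1$. But its integral is a positive constant.
\end{remark}

Two questions remain open here. We have not decided whether the case $q_1>0$ of Theorem \ref{closed}(c) actually occurs. And the construction of Sec.\ 3 imposes no field equation. For gravity one would like to know whether Theorem \ref{main} has an analogue within the class of Einstein metrics.

\begin{thebibliography}{B-C-R}
\small
\bibitem[B-N]{BN} R. Banerjee and M. Niedermaier, \emph{Wick rotation in the lapse, admissible complex metrics, and foliation changing diffeomorphisms}, arXiv:2406.06047.
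\bibitem[Bi]{Bi} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. 93 (1971), 459--475.
\bibitem[Bk]{Bk} G. D. Birkhoff, \emph{D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres}, C. R. Acad. Sci. Paris 189 (1929), 473--475.
\bibitem[B-C-R]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem[E-M]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.
\bibitem[F-L]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.
\bibitem[G-M]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[Gr]{Gr} M. Gromov, \emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969), 707--734.
\bibitem[H-H1]{HH1} C. Helleland and S. Hervik, \emph{A Wick-rotatable metric is purely electric}, arXiv:1504.01244.
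\bibitem[H-H2]{HH2} C. Helleland and S. Hervik, \emph{Wick rotations and real GIT}, arXiv:1703.04576.
\bibitem[K-N]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, vol.\ I, Interscience, 1963.
\bibitem[K-S]{KS} M. Kontsevich and G. Segal, \emph{Wick rotation and the positivity of energy in quantum field theory}, Quart. J. Math. 72 (2021), 673--699; arXiv:2105.10161.
\bibitem[Li]{Li} C.-H. Liu, \emph{Remarks on the geometry of Wick rotation in QFT and its localization on manifolds}, arXiv:hep-th/9707196.
\bibitem[Mo]{Mo} G. D. Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. 77 (1955), 247--278.
\bibitem[P-V]{PV} V. Pessers and J. Van der Veken, \emph{On holomorphic Riemannian geometry and submanifolds of Wick-related spaces}, arXiv:1503.07354.
\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.
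\bibitem[Vi]{Vi} M. Visser, \emph{How to Wick rotate generic curved spacetime}, arXiv:1702.05572.
\bibitem[We]{We} H. Weyl, \emph{The classical groups}, Princeton Univ. Press, 1939.
\bibitem[Wi]{Wi} E. Witten, \emph{A note on complex spacetime metrics}, arXiv:2111.06514.
\bibitem[Wo]{Wo} N. Woodhouse, \emph{The real geometry of complex space-times}, Int. J. Theor. Phys. 16 (1977), 663--670.
\end{thebibliography}

\end{document}
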